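\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cH{\mathcal H}
\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cR{\mathcal R}
\def\eps{\varepsilon}

\begin{document}

\title[The range of a priori bounds for Lorenz maps]{The range of a priori bounds for Lorenz maps of monotone combinatorial types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Lorenz maps with a critical point of any order $\rho>1$. For monotone combinatorics with return times at least $\rho$, we find an explicit necessary and sufficient condition for all infinitely renormalizable maps of a given type to have real {\it a priori} bounds. For $\rho\le 2$ this classifies all monotone types. The bounds also hold for arbitrary sequences of return times in $(\rho,2\rho]$. For large $\rho$ we treat shorter return times $n,m$ comparable to $\rho$ as well: asymptotically, the bounds hold for all maps exactly when $1/n$, $1/m$ and $1/\rho$ are the sides of a triangle.
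\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Lorenz map is an interval map with two increasing branches. It describes the return map of a geometric Lorenz flow once the stable foliation has been collapsed \cite{GuW}. Near its discontinuity the map behaves like $|x|^\rho$, where $\rho$ is a ratio of eigenvalues of the flow and need not be an integer.

Renormalization theory starts from {\it a priori} bounds, that is, from relative compactness of the sequence of renormalizations. For Lorenz maps these bounds may fail even for stationary combinatorics, because the critical point of the renormalizations can approach the boundary of the interval \cite{MW2}. They have been obtained for two classes of monotone combinatorics, in \cite{MW1} and in \cite{G}. In both cases the map is assumed to start in a prescribed set, and either a return time or the exponent is assumed to be large.

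\medskip
\hfill\begin{minipage}{\dimexpr\textwidth-6mm}
{\it For every $\rho>1$ we determine which monotone types with return times at least $\rho$ force a priori bounds on all maps of that type (Main Theorem). For large $\rho$ we also locate the threshold for shorter return times (Theorem A).}
\end{minipage}

\subsection{Background and definitions}

Fix $\rho>1$. A {\it standard map} is a map $Q:[0,1]\setminus\{c\}\to[0,1]$ which fixes $0$ and $1$ and which, on each side of $c\in(0,1)$, is increasing and is an affine function of $|x-c|^\rho$.

\begin{definition}
The class $\cL^S$ consists of the maps $f$ equal to $\phi\circ Q$ on $[0,c)$ and to $\psi\circ Q$ on $(c,1]$. Here $Q$ is standard, and the {\rm factors} $\phi,\psi$ are increasing $C^3$ diffeomorphisms of $[0,1]$ with nonpositive Schwarzian derivative. We write $c=c(f)$, and call $f$ {\rm nontrivial} if $f(c+)<c<f(c-)$.
\end{definition}

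The condition on the factors is that of \cite{MW2}. It allows one to apply the Koebe Principle to the factors of the renormalizations, as is also done in \cite{G}.

\begin{definition}
Let $a,b\ge1$. The map $f$ is {\rm renormalizable of monotone type} $(a,b)$ if there are $0<p<c<q<1$ such that
$$f^j([p,c))\subset[q,1]\quad(1\le j\le a),\qquad f^j((c,q])\subset[0,p]\quad(1\le j\le b),$$
and the return map $(f^{a+1},f^{b+1})$ of $[p,q]$, rescaled affinely to $[0,1]$, is a nontrivial Lorenz map. This map is denoted by $\cR f$.
\end{definition}

The return times are $a+1$ and $b+1$. The interval $[p,q]$ is determined by the type, since $f$ has negative Schwarzian derivative. The factors of $\cR f$ are $f^a\circ\phi$ and $f^b\circ\psi$, restricted to the corresponding preimages of $[p,q]$ and rescaled. For every $c$ and every sequence of monotone types there is an infinitely renormalizable standard map with this critical point and these types (\cite[Theorem A]{MM}; see also \cite[Section 2]{MW3}).

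As in \cite{G}, let $\cK^\pi_\eps$ be the set of maps with $c(f)\in[\eps,1-\eps]$ for which $\ln\phi'$ and $\ln\psi'$ have oscillation at most $\pi$. This set is relatively compact in the $C^0$ topology.

\begin{definition}
An infinitely renormalizable map has {\rm a priori bounds} if all its renormalizations lie in one set $\cK^\pi_\eps$. A finite set $\cA$ of types has {\rm universal bounds} if there are $\pi,\eps>0$ with the following property: for every infinitely renormalizable $f\in\cL^S$ whose successive types belong to $\cA$, one has $\cR^kf\in\cK^\pi_\eps$ for all large $k$.
\end{definition}

In the latter case the maps whose whole orbit stays in $\cK^\pi_\eps$ form a relatively compact invariant set which absorbs every orbit.

\subsection{Statement of results}

Put
$$\sigma_n=1+\rho+\dots+\rho^{n-1},\qquad \rho_n=\frac{\sigma_{n+1}}{\sigma_n}=\rho+\frac1{\sigma_n}.$$

\begin{mainthm}[A priori bounds]
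Let $\rho>1$.
\begin{itemize}
\item[1)] The set of all monotone types with $\rho<a+1\le2\rho$ and $\rho<b+1\le 2\rho$ has universal bounds.
\item[2)] Let $a+1\ge\rho$ and $b+1\ge\rho$. The type $(a,b)$ has universal bounds if and only if
\begin{equation}\label{crit}
\frac{\rho_a}{b+1}+\frac{\rho_b}{a+1}\ge1,\quad\text{with strict inequality if } a=b .
\end{equation}
If \eqref{crit} fails, then the renormalizations of every infinitely $(a,b)$-renormalizable standard map with $c(f)$ close enough to $0$ or $1$ eventually leave every set $\cK^\pi_\eps$.
\end{itemize}
\end{mainthm}

For $\rho\le2$, part 2) covers all monotone types. For $\rho=2$ and $a\ge b$, the types with universal bounds are exactly
\begin{equation}\label{list}
(a,1)\ \text{ with } a\ge1,\qquad (a,2)\ \text{ with } 2\le a\le6,\qquad (3,3).
\end{equation}
When one return time is shorter than $\rho$, a second obstruction appears.

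\begin{thmA}[Short return times]
For every $\tau\in(0,1)$ there is $\hat\rho$ such that the following holds whenever $\rho>\hat\rho$ and $\tau\rho\le\min(a,b)<\rho-1$.
\begin{itemize}
\item[1)] If $|\rho/a-\rho/b|\le1-\tau$, then the type $(a,b)$ has universal bounds, and $\cR$ has a fixed point of this type in $\cL^S$.
\item[2)] If $|\rho/a-\rho/b|\ge1+\tau$, then no infinitely $(a,b)$-renormalizable map in $\cL^S$ has a priori bounds. In particular, none is periodic under $\cR$.
\end{itemize}
\end{thmA}

Suppose that $\rho\to\infty$, $\rho/a\to x$ and $\rho/b\to y$, with $0<x,y<\infty$. By the two theorems, universal bounds eventually hold if $|x-y|<1<x+y$, and eventually fail if one of these inequalities is strictly reversed.

The proof of \cite[Theorem 5.5]{MW1}, reproduced in \cite[Theorem B]{G}, needs only bounded type and {\it a priori} bounds; see also \cite[Proposition 1]{JW}. It therefore gives the following, with no new argument.

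\begin{corB}[Cantor attractors]
Let $f\in\cL^S$ be infinitely renormalizable, with types in a set for which universal bounds are asserted above. Then the closure of the critical orbits is a uniquely ergodic Cantor set of Hausdorff dimension in $(0,1)$. It attracts almost every point of the first renormalization interval.
\end{corB}

The closest earlier results are the following. Gaidashev \cite{G} constructs an invariant set $\cK^\pi_\eps$ for sufficiently large $\rho$ and return times in a subinterval of $(\rho,2\rho)$. For infinitely renormalizable maps, part 1) of the Main Theorem removes the restrictions on the exponent, the distortion and the critical point, and covers the whole interval. Martens and Winckler \cite{MW1} construct an invariant set when $[\rho]\le a\le[2\rho-1]$ and $b$ is large. Since \eqref{crit} fails for these types, their bounds cannot extend to all maps of the type. In \cite{MW2} the same authors discovered that for large $a$ and $b$ the renormalizations can degenerate, the critical point flipping between the two ends of the interval. Our examples without bounds use their mechanism; what we add is its exact rate for all the return times in question.

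Winckler \cite{W} conjectured a classification of stationary types according to whether degeneration occurs. For $\rho=2$ his computations show degeneration for $(a,a)$ with $a\ge4$ and for $(a,2)$ with $a\ge7$, and none for the types $(a,1)$ that he tested. The list \eqref{list} proves this pattern in $\cL^S$. He also conjectured degeneration for the types $(a,a)$ with $a>\max(2\rho-1,2)$. For $a\ge\rho-1$, the exact condition in $\cL^S$ is $a\ge2\rho-1+2/\sigma_a$. For example, $(3,3)$ has universal bounds when $1.84\le\rho<2$. Real bounds are also the hypothesis of the complex bounds of \cite{GG}. We work throughout with inverse branches, following Epstein \cite{E} and its adaptation to Lorenz maps in \cite{GW}.

Our classification is not complete for $\rho>2$: the types with $\min(a,b)<\rho-1$ which are not covered by Theorem A remain undecided. We make no claim about convergence of renormalization.

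\section{Preliminaries}

\subsection{The Koebe Principle}

Let $W$ be a $C^3$ function on $(x_-,x_+)$ with $W'>0$ and Schwarzian derivative $SW\ge0$. Then $w=(W')^{-1/2}$ is positive and concave. Hence, for $x_-<s<t<x_+$,
\begin{equation}\label{K1}
\frac{s-x_-}{t-x_-}\le\frac{w(s)}{w(t)}\le\frac{x_+-s}{x_+-t},\qquad
\left|\frac{W''(t)}{W'(t)}\right|\le\frac2{\min(t-x_-,x_+-t)}.
\end{equation}
Let $\Delta=(W(t)-W(s))/(t-s)$ be the mean of $w^{-2}$ over $[s,t]$. Integrating \eqref{K1}, and comparing $w$ with its chord, we get
\begin{equation}\label{K2}
\begin{gathered}
\frac{x_+-t}{x_+-s}\le\frac\Delta{W'(t)}\le\frac{t-x_-}{s-x_-},\qquad
\frac{s-x_-}{t-x_-}\le\frac\Delta{W'(s)}\le\frac{x_+-s}{x_+-t},\\
\Delta^2\le W'(s)W'(t).
\end{gathered}
\end{equation}
The hyperbolic metric of $(x_-,x_+)$ is $dt/(t-x_-)+dt/(x_+-t)$. A map with $SW\ge0$ from one interval into another does not expand the hyperbolic metrics \cite[Section IV.1]{dMvS}.

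\subsection{Monotone combinatorics}

Let $f\in\cL^S$ be infinitely renormalizable with monotone types. Translate the critical point to $0$. Let $J_k=[-l_k,r_k]$ be the $k$-th renormalization interval, $J_0$ being the whole interval. Let $u_k>0$ and $-v_k<0$ be the critical values of the return map to $J_k$. When we discuss level $k$, the pair $(a,b)$ is the type of $\cR^kf$. Put $u_{-1}=u_{-2}=r_0$ and $v_{-1}=v_{-2}=l_0$.

The inverse branches of the return map to $J_k$ are restrictions of $t\mapsto g_k(t)$ and $t\mapsto-h_k(-t)$, where $g_k=V_k^{1/\rho}$ and $h_k=U_k^{1/\rho}$. The functions
$$V_k:(-v_{k-2},u_{k-1})\to\mathbb R,\qquad U_k:(-u_{k-2},v_{k-1})\to\mathbb R$$
have positive derivative and nonnegative Schwarzian, and $V_k(-v_k)=U_k(-u_k)=0$. Moreover, $g_k$ maps $(-v_k,u_{k-1})$ into $(0,u_{k-1})$, and $h_k$ maps $(-u_k,v_{k-1})$ into $(0,v_{k-1})$. This is clear for $k=0$, and follows by induction from
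\begin{equation}\label{rec}
V_{k+1}(t)=V_k(-h_k^b(-t)),\qquad U_{k+1}(t)=U_k(-g_k^a(-t)),
\end{equation}
which gives $g_{k+1}<g_k(0)<u_k$. Here $g^a_k$ and $h_k^b$ are iterates. Up to affine maps, $V_k(t)$ and $U_k(-t)$, $t\in J_k$, are the inverses of the factors of $\cR^kf$.

Conjugation by $x\mapsto-x$ exchanges $(a,u,r,V,g)$ with $(b,v,l,U,h)$. Every statement below thus has a {\it mirror} version. We mark the mirror of a quantity by a star.

The definition of renormalizability gives
\begin{equation}\label{order}
u_{k+1}<r_{k+1}\le g_k(-l_{k+1})<g_k(0)<u_k .
\end{equation}
The points $t_j=g_k^j(u_{k+1})$ increase from $t_0=u_{k+1}$ to $t_a=u_k$. Consequently $g_k(t)\ge t$ on $[0,u_k]$. Define
$$\beta_k=V_k'(-v_k),\qquad\alpha_k=U_k'(-u_k),\qquad A_k(t)=\frac{V_k(t)}{(t+v_k)V_k'(t)}.$$
For $-v_k<s<t<u_{k-1}$ we have
\begin{gather}
\frac{v_{k-2}-v_k}{t+v_{k-2}}\le\frac{V_k(t)}{\beta_k(t+v_k)}\le\frac{u_{k-1}+v_k}{u_{k-1}-t},\label{V1}\\
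\frac{u_{k-1}-t}{(u_{k-1}+v_k)(1-V_k(t)/u_{k-1}^\rho)}\le A_k(t)\le\min\left\{\frac{t+v_{k-2}}{v_{k-2}-v_k},\frac{\beta_k(t+v_k)}{V_k(t)}\right\},\label{V2}\\
\frac{t+v_k}{s+v_k}\cdot\frac{s+v_{k-2}}{t+v_{k-2}}\le\frac{V_k(t)}{V_k(s)}\le\frac{t+v_k}{s+v_k}\cdot\frac{u_{k-1}-s}{u_{k-1}-t}.\label{V3}
\end{gather}
The lower bound in \eqref{V2} says that $V_k:(-v_k,u_{k-1})\to(0,u_{k-1}^\rho)$ does not expand the hyperbolic metrics. The rest of \eqref{V1} and \eqref{V2} is \eqref{K2}. Integrating $V_k'/V_k$ gives \eqref{V3}.

The function $\Psi(x)=\rho(1-x)/(1-x^\rho)$ decreases on $[0,1]$ from $\rho$ to $1$, and $\Psi'(1)<0$. For $0\le t\le u_k$, the inequality $g_k(t)\ge t$ and \eqref{V2} give
\begin{equation}\label{V4}
\frac1{g_k'(t)}=\rho A_k(t)\frac{t+v_k}{g_k(t)},\qquad
\rho A_k(t)\ge\Psi\Big(\frac t{u_{k-1}}\Big)\frac{u_{k-1}}{u_{k-1}+v_k}.
\end{equation}
Finally, put
$$s_k=\ln\frac{u_k}{v_k},\quad D_k=\ln\frac{\beta_k}{\alpha_k},\quad
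\kappa_k=\ln\frac{v_k}{v_{k+1}},\quad\eta_k=1-\frac{v_{k+1}}{v_k},\quad P_k=-\sum_{j=0}^{a-1}\ln g_k'(t_j).$$
By \eqref{rec},
\begin{equation}\label{DP}
\alpha_{k+1}=\alpha_ke^{-P_k},\qquad\beta_{k+1}=\beta_ke^{-P_k^*},\qquad D_{k+1}=D_k+P_k-P_k^*.
\end{equation}

\section{Estimates for Lorenz maps with monotone combinatorics}

In this section we first find definite Koebe space on the longer side of the critical point. This reduces {\it a priori} bounds to a bound on $|s_k|$. We then estimate how the asymmetry changes in one step. No bound on distortion is assumed.

The types belong to a finite set $\cA$. From now on $c$ and $C$ denote positive constants. These, and the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on $\rho$, $\cA$ and the parameter $M$ below, but not on $f$ or $k$.

\subsection{Koebe space}

Let $x\in\{u_{k+1},r_{k+1}\}$ and $z=h_k^b(-x)$. By the mirror of \eqref{order}, $v_{k+1}<z<v_k$. We have $x^\rho\le V_{k+1}(x)=V_k(-z)$ and $V_k(0)<u_k^\rho$. Hence \eqref{V3} gives
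\begin{equation}\label{gap}
1-\Big(\frac x{u_k}\Big)^\rho\ge\frac{z(v_{k-2}-v_k)}{v_k(v_{k-2}-z)}\ge\frac z{v_k}\Big(1-\frac{v_k}{v_{k-2}}\Big).
\end{equation}
For $x=u_{k+1}$ the left side is at most $\rho\eta_k^*$.

\begin{lemma}\label{space}
There is $k_0=k_0(f)$ such that:
\begin{itemize}
\item[(1)] $\max(\eta_k,\eta_k^*)\ge1/(6\rho)$ for $k\ge k_0-2$;
\item[(2)] if $k\ge k_0$, $M\ge1$ and $v_k\le Mu_k$, then $u_k\le(1-c)u_{k-2}$, where $c=c(\rho,M)$;
\item[(3)] $u_k\to0$ and $v_k\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Using $z>v_{k+1}$ and $v_{k-2}\ge v_{k-1}$ in \eqref{gap}, we get
$$\rho\eta_k^*\ge(1-\eta_k)\frac{\eta_{k-1}}{\eta_{k-1}+\eta_k}.$$
If (1) fails at $k$, then $\eta_{k-1}\le\eta_k/4$, and likewise $\eta_{k-1}^*\le\eta_k^*/4$. By induction $\eta_0\le4^{-k}$, which is false for large $k$.

(2) Put $j=k-1$. If $\eta^*_{j-1}\ge1/(6\rho)$ we are done. So assume $\eta_{j-1}\ge1/(6\rho)$; we show that $\eta_j^*\gtrsim1$. If $u_{j+1}\ge v_j$, then $u_j\ge g_j(v_j)$ and $u_{j+1}<g_j(0)$. By \eqref{V3}, $(u_j/u_{j+1})^\rho\ge2/(2-\eta_{j-1})$, as required.

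If $u_{j+1}<v_j$, put $R_i=h_j^i(v_{j+1})/h_j^i(-u_{j+1})$. The mirror of \eqref{V3} gives
$$R_1^\rho\le12\rho(M+1)/\eta_j^*,\qquad R_{i+1}^\rho\le6\rho R_i\quad(1\le i<b).$$
Thus $R_b\lesssim(\eta_j^*)^{-1/\rho}$. By \eqref{gap}, $\rho\eta_j^*\ge\eta_{j-1}/R_b\gtrsim(\eta_j^*)^{1/\rho}$. Hence $\eta_j^*\gtrsim1$.

(3) Two positive limits would contradict (1). Exactly one positive limit would contradict (2) or its mirror.
\end{proof}

For a standard map we can take $k_0=0$ after changing the initial convention. Indeed, $U_0$ and $V_0$ are affine. We may therefore put $u_{-1}=v_{-1}=R$ and $u_{-2}=v_{-2}=2R$, where $R\ge2$ is so large that $g_0(R),h_0(R)<R$. The gaps $\eta,\eta^*$ of index $-2$ and $-1$ are then at least $1/2$, so the induction in (1) can never start. Below all levels satisfy $k\ge k_0$.

\begin{lemma}\label{reduce}
If $|s_k|\le S$ for all large $k$, then for all large $k$
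$$\cR^kf\in\cK^\pi_\eps,\qquad\alpha_k\asymp v_k^{\rho-1},\qquad\beta_k\asymp u_k^{\rho-1},\qquad \kappa_k\asymp\kappa_k^*\asymp1,$$
where $\pi$, $\eps$ and the constants depend only on $S$, $\rho$ and $\cA$. Conversely, if $\cR^kf\in\cK^\pi_\eps$, then $|s_k|$ is bounded in terms of $\pi$, $\eps$ and $\rho$.
\end{lemma}

\begin{proof}
By Lemma \ref{space}(2), its mirror, \eqref{V1} and \eqref{V2}, we have $V_k\asymp\beta_ku_k$ on $[0,u_k/2]$ and $A_k\lesssim1$ on $[0,u_k]$. Since $g_k(0)<u_k$ and $g_k(u_k/2)\ge u_k/2$, it follows that $\beta_k\asymp u_k^{\rho-1}$ and $g_k(0)\asymp u_k$. Likewise $\alpha_k\asymp v_k^{\rho-1}$. By \eqref{V4}, $P_k\le C$, so $v_{k+1}\gtrsim v_k$. Now \eqref{gap} gives $r_{k+1}\le(1-c)u_k$. Together with the mirror statements, this shows that $l_{k+1}\asymp r_{k+1}$, and that $J_{k+1}$ has definite space on both sides in $(-v_k,u_k)$. The distortion is then bounded by \eqref{K1}.

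Conversely, if $\cR^kf\in\cK^\pi_\eps$, then $(u_k/r_k)^\rho\ge V_k(0)/V_k(r_k)\ge\eps e^{-\pi}v_k/l_k$. This inequality and its mirror give $u_k\asymp r_k\asymp l_k\asymp v_k$.
\end{proof}

\subsection{One step of renormalization}

Fix $M\ge1$. Call level $k$ a {\it right} level if $u_k\ge v_k$, and a {\it left} level otherwise. A right level is {\it deep} if $u_k>Mv_{k-1}$, and {\it shallow} otherwise. At a deep level the factors need not have bounded distortion. At a right level put
$$X_k=\ln\frac{\beta_ku_k}{v_k^\rho},\qquad\delta_k=\ln\frac{\beta_k}{v_{k-1}^{\rho-1}}.$$
At a left level these words and symbols have the mirror meaning. In the proofs we omit the index $k$.

\begin{lemma}\label{basic}
At a right level $k$ the following hold.
\begin{itemize}
\item[(1)] $u_k^{\rho-1}\lesssim\beta_k$, $\ g_k(0)\gtrsim v_k$, $\ h_k(0)\asymp v_k$, and
$$\alpha_ku_k\lesssim v_k^\rho\lesssim\alpha_ku_k(1+u_k/v_{k-1}).$$
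In particular $\rho s_k-C\le X_k\le D_k+C$. If $k$ is shallow, then $X_k=D_k+O(1)$. If $k$ is deep, then $\delta_k\ge-C$.
\item[(2)] $P_k^*\le bs_k+C$, and
$$-s_k-C\le P_k\le\sum_{j=0}^{a-1}\ln A_k(t_j)+\ln\frac{u_{k+1}+v_k}{u_k}+C.$$
\item[(3)] If $u_{k+1}\le v_k$, then $\rho_as_k\le X_k+C$.
\item[(4)] If $k$ is shallow, then $v_k\le(1-c)v_{k-2}$, $\ A_k\lesssim1$ on $[0,u_k]$, $\ P_k^*\ge bs_k-C$, and $\rho_as_k\ge X_k-C$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $V(u/2)\ge(u/2)^\rho$. By \eqref{V1} and \eqref{V3}, $V(u/2)\le6\beta u$ and $V(u/2)\le3V(0)u/v$. This gives the first two claims. The mirror of \eqref{V3} gives $(v/2)^\rho\le U(v/2)\le3U(0)$, so $h(0)\asymp v$. The displayed estimate is the mirror of \eqref{V1} at $t=0$, combined with Lemma \ref{space}(2).

(2) By Lemma \ref{space}(2) and the mirror of \eqref{V2}, $A^*\lesssim1$ on $[0,v]$. Hence $1/h'(t_j^*)\lesssim u/v$. Next, \eqref{V4} gives $\rho A(t_j)\ge1/2$. Since $t_j\ge g(0)\gtrsim v$ for $j\ge1$, we have $\prod_j(t_j+v)/t_{j+1}\asymp(u_{k+1}+v)/u$. Both bounds on $P$ follow.

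(3) Rescale so that $\beta=1$; then $v\le u\lesssim1$. Since $\rho_a-\rho=\rho^{-a}(\rho_a-1)$,
\begin{equation}\label{ident}
\rho_as-X=(\rho_a-1)(\ln u-\rho^{-a}\ln v).
\end{equation}
We have $t_{j+1}\lesssim(t_j+v)^{1/\rho}$. This follows from \eqref{V1} if $t_j\le u/2$, and from $t_{j+1}\le u<2t_j\lesssim1$ otherwise. As $t_0\le v$, induction gives $t_j\lesssim v^{\rho^{-j}}$. Take $j=a$ and use \eqref{ident}.

(4) Either $v\le v_{k-1}/2$, or $u\le2Mv$ and the mirror of Lemma \ref{space}(2) applies. This proves the first claim. Since $u\le Mv_{k-2}$, \eqref{V1} and \eqref{V2} give $V(t)\gtrsim\beta(t+v)$ and $A\lesssim1$ on $[0,u]$. With $\beta=1$, induction gives $t_j\gtrsim v^{\rho^{-j}}$ for $j\ge1$, and \eqref{ident} applies. Finally, the mirror of \eqref{V4} gives $1/h'(t_j^*)\ge u/((1+M)v)$.
\end{proof}

Put
$$\theta=\frac{b+1}{\rho_a}-1,\qquad\theta^*=\frac{a+1}{\rho_b}-1,\qquad\mu=\min(1,\rho-1).$$
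The next proposition shows that $\theta$ controls a change of sides, while $\delta_k$ decreases along deep levels. The decrease in (4) has no additive error, which is what allows $b+1=\rho$.

\begin{prop}\label{step}
Let $k$ be a right level.
\begin{itemize}
\item[(1)] If $k+1$ is a left level, then it is shallow and $X_{k+1}\le\theta X_k+C$.
\end{itemize}
Suppose now that $k+1$ is a right level, and put $B_k=\ln(1+u_k/v_{k-1})+\sum_{j<a}\ln A_k(t_j)$.
\begin{itemize}
\item[(2)] If $k+1$ is shallow, then $X_{k+1}\le\delta_{k+1}+B_k+C$. If it is deep, the same holds with $\delta_{k+1}/(\rho-1)$ added on the right.
\item[(3)] If $k$ is shallow, then $B_k\le C$ and $\delta_{k+1}\le-\theta X_k+C$.
\item[(4)] If $k$ is deep, $b+1\ge\rho$, and $M=M(\rho)$ is large enough, then
$$\delta_{k+1}\le\delta_k-\ln(1+c\eta_{k-1}),\qquad B_k\le(a-1+1/\mu)\delta_k+C.$$
\end{itemize}
\end{prop}

\begin{proof}
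(1) We have $u_{k+1}<v_{k+1}<v\le u$. So $k+1$ is shallow, and Lemma \ref{basic}(3) applies at level $k$. By \eqref{DP}, Lemma \ref{basic} and its mirror,
$$X_{k+1}-C\le-D_{k+1}=-D-P+P^*\le-X+(b+1)s+C\le\theta X+C'.$$

(2) By Lemma \ref{basic}(1),(2),
$$X_{k+1}-C\le D_{k+1}=\delta_{k+1}+\ln\frac{v^{\rho-1}}\alpha+P\le\delta_{k+1}+B+\ln\Big(1+\frac{u_{k+1}}v\Big)+C.$$
The last logarithm is bounded if $k+1$ is shallow. If $k+1$ is deep, use $u_{k+1}^{\rho-1}\lesssim\beta_{k+1}$.

(3) This follows from Lemma \ref{basic}(4), since $\delta_{k+1}=X-s-P^*$.

(4) Choose $c\le1/2$ with $\Psi(1-y)\ge1+2cy$ on $[0,1]$, and take $M=2/c$. For $t=t_j^*$, $j<b$, put $y=1-t/v_{k-1}\ge\eta_{k-1}$. The mirror of \eqref{V4} gives
$$\frac1{h'(t)}\ge\frac{v_{k-1}}v\,\Psi(1-y)\,\frac{t+u}{v_{k-1}+u}\ge\frac{v_{k-1}}v(1+2cy)\Big(1-\frac yM\Big)\ge\frac{v_{k-1}}v(1+cy).$$
Hence $P^*\ge b\kappa_{k-1}+\ln(1+c\eta_{k-1})$. The first claim now follows from
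\begin{equation}\label{delta}
\delta_{k+1}=\delta_k+(\rho-1)\kappa_{k-1}-P_k^*.
\end{equation}

For the second claim put $d=\ln(u/v_{k-1})$, so that $0\le d\le\delta/(\rho-1)+C$. By \eqref{V2} and $t_{j+1}\gtrsim v$, we have $A(t_j)\lesssim\beta/t_{j+1}^{\rho-1}$. For $j=a-1$ this gives
$$\ln(1+u/v_{k-1})+\ln A(t_{a-1})\le\delta+(2-\rho)d+C\le\delta/\mu+C'.$$
It remains to show that $\ln A(t_j)\le\delta+C$ for the other $j$. This is clear if $t_{j+1}\ge v_{k-1}$ or $v\ge v_{k-1}/2$, because then $t_{j+1}\gtrsim v_{k-1}$. Otherwise the first upper bound in \eqref{V2} gives $A(t_j)\le4$, while $\delta\ge-C$.
\end{proof}

\section{{\it A priori} bounds}

Here we prove the Main Theorem. We follow $X_k$ from one shallow level to the next. This gives part 1), and part 2) when the inequality \eqref{crit} is strict. The remaining cases need the asymptotics of a change of sides.

\subsection{Contraction between shallow levels}

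\begin{lemma}\label{contr}
Suppose that every run of consecutive deep levels is finite. Suppose also that there are $0\le\lambda<1$ and $\Theta,\Theta^*\ge0$ with $\Theta\Theta^*<1$ such that, for every $f$ and all large consecutive shallow levels $k<k'$:
\begin{itemize}
\item $X_{k'}\le\lambda X_k+C$ if $k$ and $k'$ are on the same side;
\item $X_{k'}\le\Theta X_k+C$ if $k$ is right and $k'$ is left;
\item $X_{k'}\le\Theta^*X_k+C$ if $k$ is left and $k'$ is right;
\item $|s_j|\le C(|X_k|+1)$ for $k\le j<k'$.
\end{itemize}
Then $\cA$ has universal bounds.
\end{lemma}

\begin{proof}
Choose $w>\Theta$ with $w\Theta^*<1$. Put $Y_k=wX_k$ at right levels and $Y_k=X_k$ at left levels. Since $X_k\ge-C$, we have $Y_{k'}\le qY_k+C$ for some $q<1$. So $\limsup|s_j|$ is bounded independently of $f$, and Lemma \ref{reduce} applies.
\end{proof}

Suppose that $b+1\ge\rho$ for all types in $\cA$, and take $M$ from Proposition \ref{step}(4). A run of deep right levels is finite. Otherwise $\delta_k\ge-C$ would give $\sum\eta_k<\infty$, contrary to $v_k\to0$.

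Let $\bar a$, $\bar\theta$ and $\chi$ be the maxima over $\cA$ of $a$, $\max(\theta,0)$ and $\max(-\theta,0)$. Put
\begin{equation}\label{consts}
\lambda=\chi\Big(\bar a+\frac1\mu\Big),\qquad\hat\lambda=\lambda+\frac\chi{\rho-1},\qquad\Theta=\bar\theta\max(1,\hat\lambda).
\end{equation}
Let $k<k'$ be consecutive shallow levels with $k$ right. By Proposition \ref{step}(3),(4), $\delta_j\le\chi X_k+C$ at all right levels $j\in(k,k']$. The other estimates of that proposition then give
\begin{equation}\label{run}
X_j\le\hat\lambda X_k+C\ \ (k<j<k'),\qquad
X_{k'}\le\begin{cases}\lambda X_k+C,&k'\text{ right},\\ \Theta X_k+C,&k'\text{ left}.\end{cases}
\end{equation}
Since $b+1-\rho\ge1-\mu\ge0$,
\begin{equation}\label{chi}
-\theta=\frac{1-(b+1-\rho)\sigma_a}{\sigma_{a+1}}\le\frac\mu{\sigma_{a+1}}.
\end{equation}
In particular, if $\cA$ is a single type, then $\lambda\le(a\mu+1)/\sigma_{a+1}<1$.

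\begin{proof}[Proof of part 1) of the Main Theorem]
The set of types is symmetric. By \eqref{run} and Lemma \ref{contr}, it suffices to check that $\lambda<1$ and $\Theta<1$. We have $\bar\theta<1$, since $\rho_a>\rho$.

If $\rho>2$, then $a\ge2$, and \eqref{chi} gives $\hat\lambda\le(2\rho+1)/(1+\rho+\rho^2)<1$. If $\rho=2$, then $a,b\in\{2,3\}$ and $\chi=0$. If $\rho<2$, then $a,b\le2$ and $\chi\le(\rho-1)/(\rho+1)$. Hence
$$\lambda\le\frac{2\rho-1}{\rho+1}<1,\qquad\hat\lambda\le\frac{2\rho}{\rho+1},\qquad\bar\theta\le\frac{3-(\rho-1)^2}{1+\rho+\rho^2}<\frac1\rho,$$
and $\Theta<2/(\rho+1)<1$.
\end{proof}

For the rest of this section $\cA$ is a single type with $a+1,b+1\ge\rho$. The left side of \eqref{crit} equals $1/(1+\theta)+1/(1+\theta^*)$. If $\theta\le0$ or $\theta^*\le0$, it exceeds $1$. In this case $\Theta\Theta^*=0$, and Lemma \ref{contr} gives universal bounds.

Assume from now on that $\theta,\theta^*>0$. Then $\chi=\chi^*=0$ and $\Theta\Theta^*=\theta\theta^*$. The left side of \eqref{crit}, minus $1$, has the sign of $1-\theta\theta^*$. Lemma \ref{contr} settles the case $\theta\theta^*<1$.

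\subsection{Asymptotics of a change of sides}

\begin{lemma}\label{flip}
If $k$ is a shallow right level and $X_k$ is large enough, then $k+1$ is a shallow left level, and
$$P_k=-s_k+O(1),\qquad D_k=X_k+O(1)=\rho_as_k+O(1),\qquad D_{k+1}=-\theta D_k+O(1).$$
\end{lemma}

\begin{proof}
If $k+1$ were a right level, $\delta_{k+1}$ would be very negative, by Proposition \ref{step}(3). Then $k+1$ would be shallow and $X_{k+1}$ very negative, contrary to Lemma \ref{basic}(1). So $k+1$ is a left level, and $u_{k+1}<v_k$. All parts of Lemma \ref{basic} now apply, and together with \eqref{DP} they give the estimates.
\end{proof}

\begin{lemma}\label{fine}
Let $k-2$ be a shallow right level. As $X_{k-2}\to\infty$, uniformly in $f$,
$$D_{k+1}=-\theta D_k+(a-b)\ln\rho+o(1).$$
If $a=b$, $\theta=1$ and $X_{k-2}$ is large enough, then $|D_{k+1}|\ge D_k+e^{-CD_k}$.
\end{lemma}

\begin{proof}
By Lemma \ref{flip}, the levels $k-2,\dots,k+2$ are shallow and alternate in side, and the numbers $|s_j|$, $k-2\le j\le k+1$, tend to infinity. Rescale so that $\beta_k=1$, and omit the index $k$. At level $k-1$ we have $\beta_{k-1}v_{k-1}\asymp u_{k-1}^\rho$ and $P^*_{k-1}=-|s_{k-1}|+O(1)$. Hence $u_{k-1}\asymp1$. The proof of Lemma \ref{basic} gives $t_j\asymp v^{\rho^{-j}}$ for $j\ge1$. Thus $v\to0$ and $u=o(u_{k-1})$. The same argument one level earlier gives $v_{k-1}=o(v_{k-2})$. Also $u_{k-2}\ge v_{k-2}>v_{k-1}\asymp e^{|s_{k-1}|}$. Put
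$$E=v^{1-1/\rho}+e^{-|s_{k-1}|}+e^{-|s_{k+1}|}.$$

By the mirrors of \eqref{V1} and \eqref{V2}, $U=\alpha u(1+O(E))$ and $A^*=1+O(E)$ on $[0,v]$. As $h$ takes the value $v$ there,
$$D=X+O(E),\qquad P^*=b(\ln\rho+s)+O(E).$$
Write $V(t_j)=(t_j+v)e^{p_j}$ and $A(t_j)=e^{-q_j}$ for $0\le j<a$. By \eqref{V1} and \eqref{V2}, $p_j,q_j=o(1)$. Moreover $t_0+v=v(1+O(E))$, and $t_j+v=t_j(1+O(E))$ for $j\ge1$. Therefore
$$\ln u=\rho^{-a}\ln v+\sum_j\rho^{j-a}p_j+O(E),\qquad P=a\ln\rho-s-\sum_jq_j+O(E).$$
With \eqref{ident} and \eqref{DP} this gives
\begin{equation}\label{exact}
D_{k+1}=-\theta D+(a-b)\ln\rho-\sum_j\big((1+\theta)(\rho_a-1)\rho^{j-a}p_j+q_j\big)+O(E),
\end{equation}
which proves the first claim.

Now let $a=b$ and $\theta=1$, that is, $a+1=2\rho+2/\sigma_a$. This forces $a\ge3$ and $\rho>5/3$, so $\rho^{1-a}<1-1/\rho$. Since $|s_{k\pm1}|=s+O(1)$, we get $E\asymp v^{1-1/\rho}=o(t_{a-1})$. It suffices to show that $V''/V'\gtrsim1$ on $[-v,u]$. For then all $p_j,q_j\ge0$ and $q_{a-1}\gtrsim t_{a-1}\ge e^{-CD}$, and \eqref{exact} applies.

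Write $V(t)=V_{k-1}(-H(-t))$ with $H=h_{k-1}^b$. For $t\in[-v,u]$, the points $y=h_{k-1}^i(-t)$, $0\le i\le b$, lie in $[-u_{k-1}/2,v_{k-1}]$. Both $U_{k-1}$ and $V_{k-1}$ are defined on $(-v_{k-2},v_{k-2})$, and $v_{k-1}=o(v_{k-2})$. So \eqref{K1} gives
$$\frac{h_{k-1}'(y)}{h_{k-1}(y)}=\frac{1+o(1)}{\rho(y+u_{k-1})},\qquad\frac{h_{k-1}''(y)}{h_{k-1}'(y)}=-\frac{1-1/\rho+o(1)}{y+u_{k-1}}<0.$$
By the chain rule, $H'\lesssim v_{k-1}$ and $H''/H'\le-c$ at $-t$. Since $V_{k-1}''/V_{k-1}'=O(1/v_{k-2})$ at $-H(-t)$, we obtain $V''/V'\ge c-o(1)$.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
Suppose that \eqref{crit} fails. Then either $\theta\theta^*>1$, or $a=b$ and $\theta=1$. Let $f$ be standard, so that $k_0=0$ and level $0$ is shallow. We have $\alpha_0=l_0^\rho/(l_0+u_0)$ and $\beta_0=r_0^\rho/(r_0+v_0)$. Hence $D_0\to\infty$ as $c(f)=l_0\to0$. For small $l_0$, Lemma \ref{basic}(1) shows that level $0$ is right and that $X_0$ is large.

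If $\theta\theta^*>1$, Lemma \ref{flip} and its mirror give $|D_k|\to\infty$. If $a=b$ and $\theta=1$, the first two steps change $|D_k|$ by $O(1)$. Afterwards $|D_{k+1}|\ge|D_k|+e^{-C|D_k|}$ by Lemma \ref{fine} and its mirror, so again $|D_k|\to\infty$. In both cases $|s_k|\to\infty$, and the converse in Lemma \ref{reduce} applies. The case of $c(f)$ near $1$ is the mirror one.

It remains to treat $\theta\theta^*=1$ with, say, $a>b$. The sequence $(n+1)\rho_n$ is strictly increasing. Indeed, since $\sigma_{n+1}^2-\sigma_n\sigma_{n+2}=\rho^n$, this amounts to $\sigma_{n+1}^2>(n+2)\rho^n$, which follows from $\sigma_{n+1}\ge(n+1)\rho^{n/2}$. Therefore $\theta^*>1>\theta$.

By \eqref{run} with $\chi=0$, a late level with very large $X$ is shallow, and the preceding shallow level also has large $X$. By Lemma \ref{flip}, that level is its immediate predecessor. Thus Lemma \ref{fine} applies at every late right level $k$ with $X_k$ large enough, and its mirror applies at $k+1$. They give
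$$D_{k+2}=D_k-(a-b)(\theta^*-1)\ln\rho+o(1)\le D_k-c.$$
So for a large constant $S$, independent of $f$, every run of levels with $X_k\ge S$ is finite. A late run which follows a level with $X_k<S$ starts, and therefore stays, below a constant independent of $f$. Lemma \ref{reduce} gives universal bounds.
\end{proof}

\section{Short return times and flat critical points}

When $b+1<\rho$, formula \eqref{delta} no longer forces $\delta_k$ to decrease, and we need to know the average size of $\kappa_k$. We obtain it from the fact that a $\rho$-th root nearly erases the distortion inherited from earlier levels.

In this section the type $(a,b)$ is fixed, $a,b\ge\tau\rho$, and $L=\ln\rho$. We choose $\gamma>0$ small depending on $\tau$, and then $\rho$ large depending on $\tau$ and $\gamma$. Constants $K$ depend only on $\tau$, and constants $K_\gamma$ only on $\tau$ and $\gamma$. As before, $C$ may depend on $\rho,a,b$. All levels are large. Put
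$$T_k=\kappa_k+\kappa_k^*,\qquad\Gamma_k=-\ln(\eta_k\eta_k^*).$$

\subsection{Estimates uniform in the exponent}

\begin{lemma}\label{gaps}
We have
\begin{equation}\label{g1}
h_k(v_{k+1})\ge\tfrac12e^{-\kappa_k/\rho}v_k,\qquad\eta_k^*\ge\frac{e^{-\kappa_k/\rho}}{2\rho}\Big(1-\frac{v_k}{v_{k-2}}\Big),
\end{equation}
and $\Gamma_k\le K+\gamma(T_{k-3}+\dots+T_k)$.
\end{lemma}

\begin{proof}
The first inequality is clear if $v_{k+1}\ge v_k/2$. Otherwise the mirror of \eqref{V3} gives $(v_k/2)^\rho\le U_k(v_k/2)\le e^{\kappa_k}U_k(v_{k+1})$. The second follows from \eqref{gap}, because $z\ge h_k^{b-1}(v_{k+1})\ge h_k(v_{k+1})$.

One of $\eta_{k-2},\eta^*_{k-2}$ is at least $1/(6\rho)$. Applying \eqref{g1} and its mirror once or twice, we get $\Gamma_k\le KL+2(T_{k-1}+T_k)/\rho$. This proves the last claim if one of $T_{k-3},\dots,T_k$ exceeds $\rho$. Assume that none does.

We claim that for $k-3\le j\le k$, an inequality $\eta_{j-1}\ge1/(K\rho)$ implies $\eta_j^*\ge1/K'$. Rescale so that $v_{j-1}=1$, and write $h=h_j$. The mirrors of \eqref{V2} and \eqref{V4} give
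$$\frac{h'(t)}{h(t)(1-h(t))}\le\frac1{\Psi(h(t))}\cdot\frac1{t(1-t)}.$$
Where $h(t)\le v_j\le1-1/(K\rho)$, we have $1/\Psi(h(t))\le q<1$, with $q$ depending only on $K$. The hyperbolic length of $[v_{j+1},v_j]$ in $(0,1)$ is at most $\kappa_j+\ln(K\rho)\le2\rho$. The interval $[z,v_j]$ of \eqref{gap} is contained in $h^{b-1}([v_{j+1},h(v_{j+1})])$. Its hyperbolic length $\ell$ in $(0,v_{j-2})$ is therefore at most $2\rho q^{b-1}$. The middle term of \eqref{gap} equals $e^{-\ell}$, so $(1-\eta_j^*)^\rho\le2\rho q^{\tau\rho-1}$. This proves the claim.

By symmetry assume $\eta_{k-4}\ge1/(6\rho)$. The claim and its mirror show that $\eta^*_{k-3}$, $\eta_{k-2}$, $\eta_{k-1}^*$ and $\eta_k$ are at least $1/K$. The mirror of \eqref{g1} gives $\eta_{k-1}\ge\eta_{k-3}^*/(2e\rho)$, so also $\eta_k^*\ge1/K$.
\end{proof}

\begin{lemma}\label{ratio}
For $-v_{k+1}<t<u_k$,
\begin{equation}\label{r1}
\frac{V_{k+1}(t)}{V_{k+1}'(t)}\le\frac{e^{\Gamma_{k-1}}}\gamma\left(\frac{U_k(v_{k+1})}{U_k(-t)}\right)^\gamma\frac{U_k(-t)}{U_k'(-t)}.
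\end{equation}
For $-v_{k+1}<s<t\le u_{k+1}$,
\begin{equation}\label{r2}
\frac{V_{k+1}(t)}{V_{k+1}(s)}\le\rho e^{\kappa_k}\left(\int_{-s}^{v_{k+1}}\frac{U_k'}{U_k}\right)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $V_{k+1}(t)=\Phi(z)$, where $z=h_k(-t)$ and $\Phi(z)=V_k(-h_k^{b-1}(z))$. On $(0,v_{k-1})$ the function $\Phi$ is decreasing, $S\Phi\ge0$, and $\Phi$ vanishes at $z_1=h_k(v_{k+1})\le v_k$. By \eqref{K2},
$$(z_1-z)z/z_1\le\Phi(z)/|\Phi'(z)|\le(z_1-z)/\eta_{k-1}.$$
The upper bound gives \eqref{r1}, because $\rho(Y^{1/\rho}-1)\le Y^\gamma/\gamma$ for $Y=(z_1/z)^\rho\ge1$. Integrating the lower bound gives $\Phi(z)/\Phi(z')\le(z_1/z-1)/(z_1/z'-1)$, where $z'=h_k(-s)$. For $t\le u_{k+1}$ we have $z\ge v_{k+1}$. Together with $z_1/z'-1\ge\ln(z_1/z')$, this gives \eqref{r2}.
\end{proof}

\begin{lemma}\label{window}
Let $v_{j-2}\le x\le y\le u_{j-1}/4$, and let $\nu$ be the number of points $v_m$ in $[x,y]$. Then
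$$\frac{yV_j'(y)}{xV_j'(x)}\le K_\gamma^{1+\nu}\Big(\frac yx\Big)^\gamma .$$
\end{lemma}

\begin{proof}
Since $j$ is large, $y\le v_0$. After subdividing, we may assume that $[x,y]\subset[v_m,v_{m-2}]$ with $1\le m\le j-2$ and $j-m$ even. Put $R=y/x$. If $R\le2$, apply \eqref{K1} on $(0,u_{j-1})$.

Otherwise $v_{m-2}\ge2v_m$, and \eqref{V2} shows that $tV_m'(t)/V_m(t)\in[1/18,3]$ on $[x/2,2y]$. Hence $F=\rho g_m/g_m(x)$ satisfies $1/K\le tF'(t)\le KR^{3/\rho}$ there. By \eqref{rec}, $V_j=\Phi\circ F$ on $(0,u_{j-1})$, with $S\Phi\ge0$. The interval $F([x,y])$ has length at most $KR^{3/\rho}\ln R$. It has space at least $1/K$ on each side in $F([x/2,2y])$. By \eqref{K1} applied to $\Phi$, the ratio in question is at most $KR^{9/\rho}(\ln R)^2\le K_\gamma R^\gamma$.
\end{proof}

\subsection{Absence of bounds}

\begin{proof}[Proof of part 2) of Theorem A]
By symmetry let $\rho/b-\rho/a\ge1+\tau$. Suppose that $f$ has {\it a priori} bounds. By Lemma \ref{reduce}, $s_k$, $T_k$ and $\Gamma_k$ are bounded. Let $\zeta_k$ be the maximum of $1$ and of $U_k/(v_{k-1}U_k')$ on $[0,v_k]$. For $0\le t\le v_{k+1}$, \eqref{V2} and \eqref{r2} give
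$$\frac{V_k(-t)}{V_k'(-t)}\le v_ke^{\Gamma_{k-1}},\qquad\frac{V_k(u_{k+1})}{V_k(-t)}\le\rho e^{\kappa_{k-1}}\frac{\zeta_{k-1}v_{k-2}}{\eta_kv_k}.$$
So the mirror of \eqref{r1} yields
$$\ln\zeta_{k+1}\le\gamma(\ln\zeta_{k-1}+L+2\kappa_{k-1}+\kappa_{k-2}+\Gamma_k)+2\Gamma_{k-1}+K_\gamma .$$
In particular $\zeta_k$ is bounded. By \eqref{V2} and \eqref{V4}, $1/g_k'(t)\ge\rho\eta_{k-1}^*t/g_k(t)$ on $[0,u_k]$. Using also \eqref{g1}, we obtain
$$P_k+\kappa_k^*\ge a(L-\Gamma_{k-1}),\qquad P_k^*\le b(L+\kappa_{k-1}+\ln2\zeta_k+\kappa_k/\rho).$$

Take Ces\`aro averages along a subsequence on which they all converge. By Lemma \ref{reduce} and \eqref{DP}, $\kappa_k$ and $\kappa_k^*$ have the same average $\kappa$, while $P_k$ and $P_k^*$ have average $(\rho-1)\kappa$. By Lemma \ref{gaps} and the recursion above, the averages of $\Gamma_k$ and $\ln\zeta_k$ are at most $E=K_\gamma+K\gamma(L+\kappa)$. After enlarging the constants in $E$,
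$$\rho\kappa/a\ge L-E,\qquad\rho\kappa/b\le L+\kappa+E.$$
Hence $\tau\kappa\le2E$ and $L\le\kappa/\tau+E$. This gives $L+\kappa\le K_\gamma+K\gamma(L+\kappa)$, which is false for small $\gamma$ and large $\rho$.
\end{proof}

\subsection{Existence of bounds}

Suppose that $b<\rho-1$ and $\rho/b-\rho/a\le1-\tau$. Then $a\le\rho/\tau$ and $\theta<0$. For right levels we now take $M=1$. Of the estimates in Section 3, only Proposition \ref{step}(4) required a larger value.

\begin{prop}\label{short}
Every run of deep right levels is finite. Let $k$ be a shallow right level and let $k+1,\dots,n$ be deep, where $n\ge k$. Then $s_j\le C(|X_k|+1)$ for $k\le j\le n$. If $n+1$ is a shallow right level, then $X_{n+1}\le X_k/2+C$.
\end{prop}

\begin{proof}
Put $N=n-k$, $G=\ln(v_k/v_n)$ and $\Lambda=\ln(u_k/v_n)=s_k+G$. Then $s_j\le\Lambda$ for $k\le j\le n$, and $T_k+\dots+T_{n-1}\le2\Lambda$. Let $\cE$ denote a bound of the form
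$$\cE=K_\gamma N+K\gamma(NL+\Lambda)+C.$$

{\it Step 1: gaps.} By \eqref{g1}, Lemma \ref{space}(2) and Lemma \ref{basic}(4), we have $\Gamma_k\le C+T_k/\rho$ and $\Gamma_{j+1}\le C+\Gamma_j+T_{j+1}/\rho$. Use these bounds for the first three levels, and Lemma \ref{gaps} afterwards. This gives $\Gamma_k+\dots+\Gamma_{n-1}\le\cE$.

\smallskip
{\it Step 2: distortion.} Let $\hat A_j$ be the maximum of $1$ and of $A_j$ on $[u_{j+1}/4,u_j]$. We claim that
\begin{equation}\label{sumA}
\ln\hat A_k+\dots+\ln\hat A_n\le\cE .
\end{equation}
We have $\hat A_k\le C$. By \eqref{V2} and $u_k\le v_{k-1}$, also $\hat A_{k+1}\le2e^{\Gamma_k}$. Let $k+2\le j\le n$ and $y=u_{j-1}/4$. Since $v_{j-2}<4y$, we have $\int_y^{4y}V_{j-2}'/V_{j-2}\ge1/(3\hat A_{j-2})$. So \eqref{r1} and the mirrors of \eqref{r2} and \eqref{V2} give
$$Z:=\frac{V_j(y)}{yV_j'(y)}\le\frac4\gamma e^{2\Gamma_{j-2}}\big(3\rho e^{T_{j-2}}\hat A_{j-2}\big)^\gamma .$$
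Let $t\in[u_{j+1}/4,u_j]$. If $t\le v_{j-2}$, then $A_j(t)\le2e^{\Gamma_{j-2}}$ by \eqref{V2}. If $t\ge y$, then $t<4y$, so $V_j'\le16V_j'(t)$ on $[y,t]$ by \eqref{K1}; hence $A_j(t)\le16(Z+1)$. Otherwise $t$ lies in $I_j=[\max(v_{j-2},u_{j+1}/4),y]$. Then $A_j(t)\le Z\,yV_j'(y)/(tV_j'(t))$, and Lemma \ref{window} applies. Thus
$$\ln\hat A_j\le\gamma(\ln\hat A_{j-2}+L+T_{j-2}+\ell_j)+2\Gamma_{j-2}+K_\gamma(1+\nu_j),$$
where $\ell_j$ is the logarithmic length of $I_j$ and $\nu_j$ counts the points $v_m$ in it. (Both are zero if $I_j$ is empty.) The intervals $I_j$ lie in $[v_n,u_k]$, and each point lies in at most three of them. They contain no $v_m$ with $m<k$ or $m\ge n$. Hence $\sum\ell_j\le3\Lambda$ and $\sum\nu_j\le3N$. Summation proves \eqref{sumA}.

\smallskip
{\it Step 3: the length of the run.} For $k\le j<n$ we have $u_{j+1}>v_j$, so \eqref{V4} gives $P_j+\kappa_j^*\le a(L+\ln2\hat A_j)$. By Lemma \ref{basic}(1), $v_k^\rho\lesssim\alpha_ku_k$ and $v_n^\rho\gtrsim\alpha_nu_n$. Therefore
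\begin{equation}\label{I}
G\le\frac a\rho NL+\cE.
\end{equation}
At a deep level $j$, the mirrors of \eqref{V2} and \eqref{V4} give $P_j^*\ge b(L+\kappa_{j-1}-\Gamma_{j-1}-\ln2)$. If $N\ge1$, sum \eqref{delta} over $k<j<n$, and use $\delta_{k+1}\le X_k+C$ and $\delta_n\ge-C$. The result, trivially true also for $N=0$, is
\begin{equation}\label{II}
NL\le\frac{X_k}b+\Big(\frac\rho b-1\Big)G+\cE .
\end{equation}
By hypothesis, $(\rho/b-1)a/\rho\le1-\tau^2$. Also $s_k\le X_k/\rho+C$. So \eqref{I} and \eqref{II} imply $NL+\Lambda\le KX_k/\rho+\cE$. For small $\gamma$ and $L\ge K_\gamma/\gamma$, the error is absorbed:
\begin{equation}\label{III}
NL+\Lambda\le KX_k/\rho+C,\qquad\cE\le K\gamma X_k/\rho+C.
\end{equation}
This bounds $N$ and the numbers $s_j$.

The same computation applies if $k$ is itself deep. The constants $C$ then depend on $f$ and $k$, and $\sum\nu_j\le3N+3k$. They do not depend on $n$, so $N$ is again bounded. Thus every run is finite.

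\smallskip
{\it Step 4: the end of the run.} Let $n+1$ be a shallow right level, so that $v_{n+1}\le u_{n+1}\le v_n$. By Lemma \ref{basic}(1),(2),
$$v_{n+1}^{\rho-1}\gtrsim\alpha_{n+1}=\alpha_ne^{-P_n}\gtrsim v_n^{\rho-1}(1+u_n/v_{n-1})^{-1}\hat A_n^{-a}.$$
By Lemma \ref{basic}(4), $X_{n+1}\le\rho_as_{n+1}+C\le2\rho\kappa_n+C$. Since $u_n/v_{n-1}\le e^\Lambda$, \eqref{sumA} and \eqref{III} give $X_{n+1}\le K(\Lambda+\rho\cE)+C\le K\gamma X_k+C'$.
\end{proof}

\begin{proof}[Proof of the bounds in part 1) of Theorem A]
By symmetry let $b<\rho-1$. Proposition \ref{short} and Proposition \ref{step}(1) verify the hypotheses of Lemma \ref{contr} which concern right levels, with $\Theta=0$. If $a<\rho-1$, the mirror statements verify the others. If $a\ge\rho-1$, take $M=M(\rho)$ for left levels and use the mirror of \eqref{run}; here $\lambda^*<1$ by the mirror of \eqref{chi}. In both cases $\Theta\Theta^*=0$.
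\end{proof}

\section{Fixed points of renormalization}

We finish the proof of Theorem A by constructing the fixed point. As in \cite{E}, we apply the Schauder--Tychonoff theorem in a space of Herglotz functions. By symmetry let $\tau\rho\le b\le a\le\rho/\tau$ and $\rho/b-\rho/a\le1-\tau$. In this section implied constants depend only on $\tau$, and $o(1)$ refers to $\rho\to\infty$.

Let $\cH$ be the set of functions $W$ holomorphic on $(\mathbb C\setminus\mathbb R)\cup(-4,4)$ which preserve the upper and lower half-planes and satisfy $W(0)=0$, $W'(0)=1$. This set is convex, and compact for locally uniform convergence. Its elements satisfy $W'>0$ and $SW\ge0$ on $(-4,4)$; see \cite{E} or \cite[Section 3]{GW}. By \eqref{K1}, $W'\asymp1$ on $[-3,3]$. Put
$$I=\{s:|s-(a/b-1)L|\le L^{1/2}\},\qquad I'=\{\kappa:|\kappa-aL/\rho|\le L^{3/4}\}.$$

Given $(\hat U,\hat V,s,\kappa)\in\cH^2\times I\times I'$, define $u,v,\lambda$ by $u+v=1$, $u/v=e^s$ and $\lambda=e^{-\kappa}$. Since $0\le a/b-1\le(1-\tau)a/\rho$, we have $\lambda=o(\min(u,v))$ and $\min(u,v)\ge\rho^{-K}$. Put $V=\beta(\hat V-\hat V(-v))$ and $g=V^{1/\rho}$. Choose $\beta>0$ so that the orbit $t_j=g^j(\lambda u)$ increases to $t_a=u$. The orbit is monotone in $j$, and $t_1,\dots,t_a$ increase strictly and continuously with $\beta$. So $\beta$ exists, is unique, and depends continuously on the data. Define $U$ and $h$ in the mirror way.

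For $t\in[-v/2,3]$ we have $(g(t)/u)^\rho\asymp(t+v)/(t_{a-1}+v)$, and hence $g(t)=u(1+o(1))$. Therefore $P=-\ln(g^a)'(\lambda u)$ and its mirror satisfy
$$P=a(L-\ln u+O(1)),\qquad P^*=b(L-\ln v+O(1)).$$
It follows that $P/(\rho-1)=aL/\rho+O(L^{1/2})\in I'$, and that
$$P-P^*=(a-b)L+a\max(-s,0)-b\max(s,0)+O(\rho).$$
This difference is positive at the left endpoint of $I$ and negative at the right endpoint.

Define a continuous self-map of $\cH^2\times I\times I'$ as follows. The new functions are $U(-g^a(-\lambda t))$ and $V(-h^b(-\lambda t))$, postcomposed with the affine maps which put them in $\cH$. The new $s$ is the point of $I$ nearest to $s+P-P^*$. The new $\kappa$ is $P/(\rho-1)$. This map has a fixed point. By the signs at the endpoints of $I$, it satisfies $P=P^*=(\rho-1)\kappa$. Hence
\begin{equation}\label{fix}
U(-g^a(-\lambda t))=\lambda^\rho U(t),\qquad V(-h^b(-\lambda t))=\lambda^\rho V(t).
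\end{equation}
Indeed, the two sides of the first equation are affinely related, vanish at $-u$, and have the same derivative there. The second equation is its mirror.

The map $g$ has a fixed point $r\in(u,2u)$, and $h$ has a fixed point $l\in(v,2v)$. Put $f(x)=V^{-1}(x^\rho)$ on $(0,r]$ and $f(x)=-U^{-1}(|x|^\rho)$ on $[-l,0)$. After an affine change of coordinates, $f$ is a nontrivial map in $\cL^S$. By \eqref{fix}, $f^{a+1}(\lambda x)=\lambda f(x)$ for $x\in[-l,0)$. The intermediate iterates are $u(1+o(1))$, so they lie to the right of $\lambda r$. The mirror statements hold on $(0,r]$. Thus $f$ is renormalizable of type $(a,b)$ on $[-\lambda l,\lambda r]$, and $\cR f=f$. \qed

\end{document}
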